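\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\rd}{\mathrm d}
\newcommand{\cb}{\mathfrak b}
\newcommand{\ta}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\J}{\mathcal J}
\newcommand{\Nb}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\WG}{W_{\mathrm G}}
\newcommand{\norm}[1]{\lVert#1\rVert}
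\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\title{Cusp universality for correlated random matrices with heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universality, cusp singularity, heavy tails, correlated random matrix}

\begin{document}

\begin{abstract}
We prove that the local eigenvalue statistics at a cusp of a correlated real symmetric or complex Hermitian random matrix remain universal when the entries have heavy tails. Previous results required all moments to be finite. We show that the weak fourth moment condition $s^4\PP(|\xi|>s)\to0$ suffices. For tails with a power-law bound on their density, any tail exponent above $7/2$ suffices, so the fourth moment may be infinite. Counterexamples show that the exponents $4$ and $7/2$ are optimal in both symmetry classes, and that in the complex class universality can fail at both endpoints.
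\end{abstract}
\maketitle

\section{Introduction}

The Wigner--Dyson--Mehta conjecture predicts that, on the scale of the eigenvalue spacing, the spectrum of a large Hermitian random matrix forgets the law of the entries. Only the symmetry class and the local shape of the density of states remain visible. Mean-field ensembles have three such shapes \cite{AEK}: the bulk, square root edges, and cubic root cusps. The \emph{Pearcey} statistics at a cusp were discovered by Br\'ezin and Hikami \cite{BH} in a Gaussian model. Their universality was proved for independent entries in \cite{Cusp1,Cusp2}. Erd\H{o}s, Henheik and Riabov \cite{EHR} extended it to correlated entries, matching the bulk and edge results of \cite{EKS,AEKS}.

These results assume that every moment of the entries is finite. In the other two regimes the role of the moments is well understood for Wigner matrices. In the bulk, $2+\eps$ moments suffice \cite{Agg}. At the edge, Lee and Yin \cite{LY} proved that the Tracy--Widom law holds if and only if the normalized off-diagonal entries satisfy
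\begin{equation}\label{eq:LY}
\lim_{s\to\infty}s^4\,\PP(|\xi|>s)=0 .
\end{equation}
We know of no corresponding result at the cusp, even for independent entries.

\medskip
Our main result, Theorem~\ref{thm:main}, extends the universality theorem of \cite{EHR} to heavy tails. It shows that the cusp has two thresholds. Without any regularity of the law, \eqref{eq:LY} is sufficient. If the tails have a density bounded by $C|s|^{-1-\ta}$, then $\ta>7/2$ is sufficient. Thus there is a range of power laws for which the Tracy--Widom law fails but the Pearcey statistics survive. Theorem~\ref{thm:sharp} shows that neither exponent can be lowered.

The following heuristic explains the two exponents. An entry of order one of the matrix, that is, a normalized entry of order $\sqrt N$, creates a localized state. This state affects the cusp only if the entry lies within $N^{-1/4}$ of a resonant value. It then acts as an \emph{inlier} of the Pearcey process in the sense of \cite{ADMV}. With tail exponent $\ta$ there are about $N^{2-\ta/2}$ entries of order one. An irregular law may put all of them at resonance, which gives the threshold $4$. A regular law puts only a fraction $N^{-1/4}$ there, which gives $7/2$.

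\medskip
As in \cite{LY,Agg}, we split the matrix into a truncated part and a sparse part containing the large entries. We connect the truncated part to an ensemble covered by \cite{EHR}, whose local law and universality theorem are our input. Correlated entries cannot be exchanged one at a time, and a Gaussian interpolation changes the third cumulants. We therefore use a flow with both Gaussian and Poisson noise, which preserves three cumulants up to truncation errors. Resolvent bounds are carried along this flow by a bootstrap in the spectral parameter, an idea from \cite{KY} that is also used in \cite{EHR}. The optimal isotropic law need not hold with very high probability for the truncated matrix. We propagate only a weak law together with an optimal bound on $\Im G$, and this closes for $\ta>7/2$.

The sparse part may have rank close to $N^{1/4}$, so interlacing does not control its effect. We show instead that it changes the resolvent at the cusp by a small amount in trace norm. For regular tails we average over the value of each large entry, in the spirit of \cite{AM}, and obtain high moments by the deletion method \cite{JR}.

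\subsection*{Notations and conventions}
We write $\langle B\rangle=N^{-1}\Tr B$ and $B_{\bm u\bm v}=\langle\bm u,B\bm v\rangle$. The operator, Frobenius and trace norms are $\norm{B}$, $\norm{B}_2$ and $\norm{B}_1$, none of them normalized. The matrices $\bm e_a\bm e_a^*$, $\bm e_a\bm e_b^*+\bm e_b\bm e_a^*$ and, in the complex case, $\ii(\bm e_a\bm e_b^*-\bm e_b\bm e_a^*)$, with $a<b$, form a real basis of the symmetry class. We denote it by $(E_i)_{i\in\J}$, so $|\J|\le N^2$. The GOE or GUE matrix with off-diagonal variance $1/N$ is $\WG$.

Constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on the constants in the assumptions and on fixed orders and exponents, but not on $N$. An event holds \emph{with very high probability} (w.v.h.p.) if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if $|X|\le N^\nu Y$ w.v.h.p.\ for every $\nu>0$, uniformly in all deterministic parameters. We use this only for variables bounded by a power of $N$, so such estimates pass to expectations. The Ward identity $\norm{G\bm u}^2=\norm{G^*\bm u}^2=\Im G_{\bm u\bm u}/\Im z$ for resolvents $G=G(z)$ is used throughout.

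\section{Main results}

We study real symmetric or complex Hermitian $N\times N$ matrices
\begin{equation}\label{eq:H}
H=A+W_0+\frac1{\sqrt N}\sum_{i\in\J}\xi_iX_i .
\end{equation}
Here $A$ and $X_i$ are deterministic matrices of the symmetry class, $W_0$ is a centered correlated matrix with light tails, and the real random variables $\xi_i$ may be heavy-tailed and dependent. The basic case is $W_0=0$ and $X_i=E_i$, where the $\xi_i$ are the real coordinates of $\sqrt N(H-A)$.

For $\Im z>0$, let $M(z)$ be the solution with $\Im M>0$ of the matrix Dyson equation
\[
-M(z)^{-1}=z-A+\E\bigl[(H-A)M(z)(H-A)\bigr].
\]
Put $\rho(z)=\pi^{-1}\langle\Im M(z)\rangle$. Its boundary values form the self-consistent density of states. A \emph{physical cusp point} $\cb$ is either an interior local minimum of $\rho$ on its support with $\rho(\cb)\lesssim N^{-1/4}$, or the midpoint of a gap of length $O(N^{-3/4})$. The shape of $\rho$ near $\cb$ determines a slope $\gamma\sim1$ and a parameter $\alpha=O(1)$. We write $p_{k,\alpha}$ for the universal $k$-point function at the cusp, which in the complex case is the determinant of the Pearcey kernel. See \cite[Section~2]{Cusp2} for these objects. Note that $\cb$, $\gamma$ and $\alpha$ depend only on the first two moments of $H$.

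\subsection{Assumptions}
We first recall the class of \cite[Assumptions~2.2--2.3]{EHR}. Let $\kappa$ denote the joint cumulants of the entries of $\sqrt NW$, or of their real and imaginary parts in the complex case.

\begin{definition}[Light matrices]\label{def:light}
A centered random matrix $W$ is \emph{light} if the following hold.
\begin{itemize}
\item[(L1)] $\E|\sqrt Nw_{ab}|^p\le C_p$ for all $p$.
\item[(L2)] For each $k\ge2$, the $N^2\times N^2$ matrix with entries $\sum_{e_3,\dots,e_k\in[N]^2}|\kappa(e_1,\dots,e_k)|$ has norm at most $C_k$.
\item[(L3)] For some $\mu>0$, each entry is independent of the entries outside a set of size at most $N^{1/2-\mu}$.
\item[(L4)] The second cumulant splits as $\kappa_{\rm c}+\kappa_{\rm d}$ so that, uniformly in unit vectors $\bm x$, the two matrices whose $(b,b')$ entries are $\norm{\sum_ax_a\kappa_{\rm c}(ab,b'\cdot)}$ and $\norm{\sum_ax_a\kappa_{\rm d}(ab,\cdot\,b')}$ have bounded norm. Moreover, for all matrices $B,B',B''$,
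\[
\sum|\kappa(a_1b_1,a_2b_2,a_3b_3)|\,|B_{b_1a_2}B'_{b_2a_3}B''_{b_3a_1}|\le CN\norm B\norm{B'}\norm{B''}_2 .
\]
\end{itemize}
\end{definition}

A sum of two independent light matrices is light. Condition (L4) involves only three moments, so it also makes sense for heavy tails.

\begin{assumption}[Expectation and covariance]\label{ass:data}
We have $\norm A\le C$, and $H$ is \emph{full}: $N\,\E|\Tr[(H-A)B]|^2\ge c\Tr B^2$ for all $B$ in the symmetry class. The point $\cb$ is a physical cusp point, and $\norm{M(z)}\le C_M/(1+|z|)$ whenever $|\Re z-\cb|\le c_M$.
\end{assumption}

\begin{assumption}[Correlation structure]\label{ass:corr}
\leavevmode
\begin{itemize}
\item[(i)] The matrix $W_0$ is light and independent of $\xi=(\xi_i)_{i\in\J}$.
\item[(ii)] The vector $\xi$ is centered and its covariance matrix satisfies $\Sigma\ge c$. It has a dependency graph whose closed neighborhoods $\Nb(i)$ have size at most a constant $\mathfrak d$. That is, for every $S\subset\J$, the family $(\xi_i)_{i\in S}$ is independent of $(\xi_j)_{j\notin\Nb(S)}$, where $\Nb(S)=\bigcup_{i\in S}\Nb(i)$.
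\item[(iii)] We have $\max_i\sum_{a,b}|(X_i)_{ab}|\le C$ and $\max_{a,b}\sum_i|(X_i)_{ab}|\le C$. For each $(a,b)$, at most $N^{1/2-\mu}$ pairs $(a',b')$ satisfy $(X_i)_{ab}(X_j)_{a'b'}\neq0$ for some $i,j$ at graph distance at most two.
\item[(iv)] The matrix $N^{-1/2}\sum_i\xi_iX_i$ satisfies {\rm(L4)}.
\end{itemize}
\end{assumption}

\begin{assumption}[Tails]\label{ass:tail}
One of the following holds, uniformly in $i$ and $N$.
\begin{itemize}
\item[(T1)] $\PP(|\xi_i|>s)\le Cs^{-4}$ for all $s>0$.
\item[(T2)] Each $X_i$ is a multiple of $E_i$. For some $\ta>7/2$ and $s_0>0$, the conditional law of $\xi_i$ given $(\xi_j)_{j\ne i}$ has a density bounded by $C|s|^{-1-\ta}$ on $\{|s|\ge s_0\}$.
\end{itemize}
\end{assumption}

\begin{example}[Polynomially decaying correlations]\label{ex}
Let $d(ab,a'b')=\min\{|a-a'|+|b-b'|,|a-b'|+|b-a'|\}$, and identify $i\in\J$ with the position of $E_i$. Suppose that $\xi$ has a bounded range of dependence for $d$. Suppose also that $|(X_i)_{ab}|\lesssim(1+d(i,ab))^{-s}$ with $s>2$, and that $(X_i)_{ab}=0$ for $d(i,ab)>N^{1/4-\mu}$. Then (iii) holds. For $k=2,3$, splitting the sum over $i$ according to the nearest $e_j$ gives
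\[
|\kappa(e_1,\dots,e_k)|\lesssim\sum_i\prod_{l\le k}(1+d(i,e_l))^{-s}\lesssim\sum_{j\le k}\prod_{l\ne j}(1+d(e_j,e_l))^{-s}.
\]
This is the tree decay of \cite[Example~2.6]{EHR}, which implies (iv). In particular, with $X_i=E_i$, Assumption~\ref{ass:corr} holds for every full matrix with bounded third moments and independent or finite-range dependent entries.
\end{example}

\subsection{Universality}
For $F\in C^1(\R^k)$ supported in a fixed bounded set, and a matrix $H'$ with eigenvalues $\lambda_j$, put
\[
\mathcal X_F(H')=\sum_{j_1,\dots,j_k\text{ distinct}}F\bigl(\gamma N^{3/4}(\lambda_{j_1}-\cb),\dots,\gamma N^{3/4}(\lambda_{j_k}-\cb)\bigr).
\]
Its expectation is the integral of $F$ against the rescaled $k$-point function. We say that $H'$ is \emph{universal with error} $r$ if, for every $k$,
\begin{equation}\label{eq:univ}
\Bigl|\E\mathcal X_F(H')-\int Fp_{k,\alpha}\Bigr|\lesssim r\,\norm F_{C^1}.
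\end{equation}
The implicit constant may depend on $k$ and on the bounded set. The exponent $c>0$ below may depend on $k$.

\begin{theorem}[Cusp universality with heavy tails]\label{thm:main}
Let $H$ satisfy Assumptions~\ref{ass:data}--\ref{ass:tail}.
\begin{itemize}
\item[(a)] Assume {\rm(T1)}, and let $c_0>0$ be a sufficiently small constant. Let $\widehat H$ be obtained from $H$ by setting to zero all $\xi_i$ with $|\xi_i|>c_0\sqrt N$, so that
\[
\PP(H\neq\widehat H)\le\pi_N:=\sum_i\PP(|\xi_i|>c_0\sqrt N).
\]
Then $\widehat H$ is universal with error $N^{-c}$. If the $X_i$ have bounded rank, then $H$ is universal with error $N^{-c}+\pi_N^{1/2}$.
\item[(b)] Assume {\rm(T2)}. Then $H$ is universal with error $N^{-c}$.
\end{itemize}
\end{theorem}

If \eqref{eq:LY} holds uniformly for the $\xi_i$, then $\pi_N\to0$. The case where all $X_i$ vanish is \cite[Theorem~2.13]{EHR}.

\subsection{Optimality of the tail conditions}
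Let $N$ be even, and let $A=\diag(1,\dots,1,-1,\dots,-1)$ have trace zero. Take $W_0=0$ and $X_i=E_i$. Let the $\xi_i$ be independent and symmetric, with the variances $\varsigma_i^2$ of the coordinates of $\sqrt N\WG$. We call this the \emph{two-band model}. It satisfies Assumption~\ref{ass:data} with $\cb=0$, and in the complex case $\gamma=1$ and $\alpha=0$; see \cite[Section~2]{Cusp2}. Let $\mathfrak n$ be the number of its eigenvalues in $[-N^{-3/4},N^{-3/4}]$. Universality would imply $\E\mathfrak n=O(1)$.

\begin{theorem}[Failure of universality]\label{thm:sharp}
Consider the two-band model.
\begin{itemize}
\item[(i)] Let $3<\ta<7/2$. Let $\mathsf z$ be a symmetric variable with unit variance and density comparable to $(1+|s|)^{-1-\ta}$, and let $g$ be an independent standard Gaussian. Let $\xi_i/\varsigma_i$ have the law of $\sqrt t\,g+\sqrt{1-t}\,\mathsf z$, for a fixed $t<1$ close enough to $1$. Then $\mathfrak n\to\infty$ in probability, in both symmetry classes.
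\item[(ii)] For every $\ta<4$ and both symmetry classes, there are $N$-dependent laws with $\PP(|\xi_i|>s)\lesssim s^{-\ta}$ for which $\mathfrak n\to\infty$ in probability.
\item[(iii)] In the complex class, for every $\epsilon>0$ there are $s_0$ and $N$-dependent laws with the following properties. For $|s|\ge s_0$ we have $\PP(|\xi_i|>|s|)\le\epsilon s^{-4}$, and the density of $\xi_i$ is at most $\epsilon|s|^{-9/2}$. However, the rescaled one-point function does not converge weakly to $p_{1,0}$.
\end{itemize}
\end{theorem}

\begin{remark}[What remains open]
In the complex class, (iii) shows that the limit in \eqref{eq:LY} cannot be replaced by any positive upper bound, and that (T2) cannot include $\ta=7/2$. We do not prove these endpoint statements in the real class. Nor do we characterize the individual laws for which universality holds: (i) requires a Gaussian component, and fixed power laws with $\ta=7/2$ are not treated.
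\end{remark}

\section{Truncation and comparison: Proof of the main result}

Throughout, $\eta_*=N^{-3/4}$ and $z_*=\cb+\ii\eta_*$.

\subsection{Input: Light matrices}

\begin{theorem}[{\cite[Theorems~2.8 and 2.13]{EHR}}]\label{thm:input}
Let $A+W$ satisfy Assumption~\ref{ass:data}, with $W$ light. Then $A+W$ is universal with error $N^{-c}$. For fixed $\nu>0$, its resolvent satisfies
\[
|(G(z)-M(z))_{\bm u\bm v}|\prec\sqrt{\rho(z)/(N\eta)},\qquad z=\cb+\ii\eta,\quad N^\nu\eta_*\le\eta\le1,
\]
for all deterministic unit vectors $\bm u,\bm v$.
\end{theorem}

The $1/3$-H\"older continuity of $\rho$ and the relation $\Im M\sim\rho$ (see \cite{AEK} and \cite[Lemma~4.1]{EHR}) give $\norm{\Im M(z)}\lesssim\rho(z)\lesssim\eta^{1/3}$ in this range. Hence Theorem~\ref{thm:input} implies
\begin{equation}\label{eq:init}
|(G-M)_{\bm u\bm v}|\prec N^{-1/4},\qquad \Im G_{\bm u\bm u}\prec\eta^{1/3}.
\end{equation}
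Also, for fixed $F$, the integral $\int Fp_{k,\alpha}$ is bounded uniformly in $\alpha=O(1)$. To see this, apply \eqref{eq:univ} in one fixed large dimension to the Gaussian two-band model, varying its variance to produce the given $\alpha$.

\subsection{A flow that preserves three cumulants}
Fix $\ta\in(7/2,4)$ with $\PP(|\xi_i|>s)\lesssim s^{-\ta}$. Under (T1) take $\ta=15/4$, and under (T2) decrease $\ta$ if necessary. Put $\eps=(\ta-7/2)/4$, let $0<\delta\le\eps/4$, and set $\tau=N^{-\delta}$. Then
\begin{equation}\label{eq:eps}
N^{-\ta/2}\tau^{-\ta}\le N^{-7/4-\eps}.
\end{equation}
Write $y_i=\xi_i/\sqrt N$ and $y_i^<=y_i\one(|y_i|\le\tau)$.

The tensor $K=\E\xi^{\otimes3}$ has bounded entries and is supported on connected triples. The sum $\sum_{s\in\{\pm1\}^3}s_1s_2s_3(s_1\bm e_i+s_2\bm e_j+s_3\bm e_l)^{\otimes3}$ is $48$ times the symmetrization of $\bm e_i\otimes\bm e_j\otimes\bm e_l$. Absorbing signs into the vectors, we can therefore write
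\[
K=\sum_mc_m\bm h_m^{\otimes3},\qquad 0\le c_m\lesssim1,\quad\norm{\bm h_m}\le3 .
\]
Each $\bm h_m\in\R^\J$ is supported on a connected triple, and each $i$ lies in $O(1)$ of the supports. Fix a constant $R$ so large that $\Sigma'=R^{-1}\sum_mc_m\bm h_m\bm h_m^{\mathsf T}\le\Sigma/2$.

For $t\in[0,1]$, let $\Gamma_t$ be a centered Gaussian vector with covariance $(1-t^2)\Sigma-(1-t^3)\Sigma'$. This matrix is nonnegative because $1-t^3\le\frac32(1-t^2)$. Let $\Pi_{m,t}$ be Poisson variables with means $(1-t^3)c_m/R^3$. Take all of these independent of each other and of $(W_0,\xi)$, and define
\begin{equation}\label{eq:flow}
\zeta(t)=\Gamma_t+R\sum_m(\Pi_{m,t}-\E\Pi_{m,t})\bm h_m,\qquad
H_t=A+W_0+\sum_i\Bigl(ty_i^<+\frac{\zeta_i(t)}{\sqrt N}\Bigr)X_i .
\end{equation}
Thus $H_1$ is the truncation of $H$.

At the other end, $H_0$ satisfies the hypotheses of Theorem~\ref{thm:input} with the same $M$, $\cb$, $\gamma$ and $\alpha$ as $H$. Indeed, $\zeta(0)$ has covariance $\Sigma$ and third cumulant $K$, which gives Assumption~\ref{ass:data} and (L4). It has bounded moments of all orders, and joining vertices at distance at most two gives a dependency graph for it. Its cumulants are thus absolutely summable in all indices but one, with bounded sums. By Assumption~\ref{ass:corr}(iii) and the Schur test, (L1)--(L3) follow.

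\begin{proposition}[Resolvent bounds]\label{prop:res}
Uniformly in $t\in[0,1]$, the resolvent $G=(H_t-z_*)^{-1}$ satisfies $\max_{a,b}|G_{ab}|\le C_M+1$ w.v.h.p.\ and $\max_a\Im G_{aa}\prec N^{-1/4}$.
\end{proposition}

For $0<\sigma\le1/4$, let $\mathcal F_\sigma$ consist of the smooth functions $f$, supported in a fixed compact interval, with $\norm{f^{(m)}}_\infty\le C_mN^{m\sigma}$ for all $m\ge0$. Put $\mathcal Y_f(H')=\Tr f((H'-\cb)/\eta_*)$.

\begin{proposition}[Comparison]\label{prop:gft}
Let $\varphi=\mathcal Y_{f_1}\cdots\mathcal Y_{f_k}$ with $f_j\in\mathcal F_\sigma$. Then $|\E\varphi(H_1)-\E\varphi(H_0)|\lesssim N^{-\eps+3\sigma}$.
\end{proposition}

To restore the large entries we use the distance
\[
\Xi(H',H'')=\eta_*\norm{(H'-z_*)^{-1}-(H''-z_*)^{-1}}_1\le2\rank(H'-H'').
\]
Under (T2) we set $\widehat H=H$.

\begin{proposition}[Large entries]\label{prop:large}
Let $p\ge1$. If $\delta$ is small enough in terms of $p$, then $\E\,\Xi(\widehat H,H_1)^p\lesssim N^{-\eps/3}$.
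\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f\in\mathcal F_\sigma$ and fix a large $n$. Apply the Helffer--Sj\"ostrand formula with an almost analytic extension of order $n$, cut off at $|\Im w|\sim N^{-\sigma}$. It gives
\begin{equation}\label{eq:HS}
\mathcal Y_f(H')=\eta_*\int\omega_f(w)\Tr(H'-\cb-\eta_*w)^{-1}\rd^2w,\qquad
\int\frac{|\omega_f(w)|}{|\Im w|^j}\rd^2w\lesssim N^{j\sigma}\quad(0\le j\le n),
\end{equation}
where $\omega_f$ has bounded support. On this support, with $z=\cb+\eta_*w$, the spectral theorem gives
\begin{equation}\label{eq:move}
\norm{(H'-z_*)(H'-z)^{-1}}\lesssim|\Im w|^{-1}.
\end{equation}
The difference of two resolvents at $z$ equals their difference at $z_*$ multiplied on each side by a factor of this form. Hence
\begin{equation}\label{eq:lip}
|\mathcal Y_f(H')-\mathcal Y_f(H'')|\lesssim N^{2\sigma}\Xi(H',H'').
\end{equation}

Let $\mathsf n(H')=\eta_*\Tr\Im(H'-z_*)^{-1}$. Up to a constant, it bounds the number of eigenvalues within $O(\eta_*)$ of $\cb$, and hence it bounds $|\mathcal Y_f|$. Proposition~\ref{prop:res} gives $\mathsf n(H_t)\prec1$, and clearly $\mathsf n(\widehat H)\le\mathsf n(H_1)+\Xi(\widehat H,H_1)$. Fix $k$ and choose $\delta$ so that Proposition~\ref{prop:large} holds for $p\le k$. By \eqref{eq:lip} and Proposition~\ref{prop:gft}, every product $\varphi$ of at most $k$ statistics $\mathcal Y_f$ satisfies
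\begin{equation}\label{eq:prod}
|\E\varphi(\widehat H)-\E\varphi(H_0)|\lesssim N^{-\eps/3+3\sigma}.
\end{equation}

Let $\chi$ be a smooth bump function of integral one, and put $F_\sigma(\bm x)=N^{k\sigma}\int F(\bm x')\prod_j\chi(N^\sigma(x_j-x'_j))\rd\bm x'$. Then $|\mathcal X_F-\mathcal X_{F_\sigma}|\lesssim N^{-\sigma}\norm F_{C^1}\mathsf n^k$. For fixed $\bm x'$, inclusion--exclusion writes the sum of the product of bumps over distinct eigenvalues as a fixed polynomial of degree $k$ in statistics $\mathcal Y_f$ with $f\in\mathcal F_\sigma$. Thus \eqref{eq:prod} yields
\[
|\E\mathcal X_F(\widehat H)-\E\mathcal X_F(H_0)|\lesssim\bigl(N^{-\sigma/2}+N^{-\eps/3+(k+3)\sigma}\bigr)\norm F_{C^1}.
\]
Take $\sigma=\eps/(3k+12)$ and apply Theorem~\ref{thm:input} to $H_0$. This proves (b) and the first claim in (a).

Now assume (T1) and that the $X_i$ have bounded rank. Let $r$ count the indices with $|y_i|>c_0$. The dependency graph can be colored with $\mathfrak d$ colors, and the variables of each color are independent. Since $\E r=\pi_N\lesssim1$, all moments of $r$ are bounded. Let $\widehat n$ count the rescaled eigenvalues of $\widehat H$ in a bounded interval $I$ with $\operatorname{supp}F\subset I^k$. Its moments are bounded because $\widehat H$ is universal. By interlacing,
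\[
|\mathcal X_F(H)-\mathcal X_F(\widehat H)|\lesssim\norm F_\infty(\widehat n+r)^k\one(r\ge1).
\]
The Cauchy--Schwarz inequality completes the proof. \qed

\section{Bootstrap along the flow: Proof of Proposition~\ref{prop:res}}

\subsection{Preliminaries}
Let $\partial_i$ be the derivative in the direction $X_i$, and write $\partial_{\bm i}=\partial_{i_1}\cdots\partial_{i_k}$. Let $\mathcal C_k$ be the set of $k$-tuples whose diameter in the dependency graph is at most $k$. Each index occurs in $O(1)$ such tuples. A \emph{local modification} of $H_t$ is a matrix $H'=H_t+\sum_{i\in S}h_iX_i$ with $|S|=O(1)$ and $|h_i|\le\tau$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Derivative along the flow]\label{lem:der}
Let $\varphi$ be smooth with bounded derivatives. For every fixed $L\ge3$,
\[
\Bigl|\frac{\rd}{\rd t}\E\varphi(H_t)\Bigr|\lesssim N^{-7/4-\eps}\sum_{k=1}^L\tau^k\sum_{\bm i\in\mathcal C_k}\E|\partial_{\bm i}\varphi(H_t)|+N^2\tau^{L+1}\,\E\sup_{H',\ \bm i\in\J^{L+1}}|\partial_{\bm i}\varphi(H')|,
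\]
where $H'$ ranges over the local modifications with $|S|\le L\mathfrak d$.
\end{lemma}

Let $D_i\ge0$ be the diagonal matrix with $(D_i^2)_{aa}=\sum_b|(X_i)_{ab}|$, and put $D_S=(\sum_{i\in S}D_i^2)^{1/2}$. Assumption~\ref{ass:corr}(iii) gives
\begin{equation}\label{eq:D}
\Tr D_i^2\lesssim1,\qquad\sum_iD_i^2\lesssim N .
\end{equation}
In particular $\norm{D_iBD_j}_2\lesssim\max_{a,b}|B_{ab}|$ and $\norm{BD_i}_2\lesssim\max_a\norm{B\bm e_a}$. By Cauchy--Schwarz, $|(X_i)_{\bm u\bm v}|\le\norm{D_i\bm u}\norm{D_i\bm v}$. Therefore
\begin{equation}\label{eq:fact}
X_i=D_iQ_iD_i,\quad\norm{Q_i}\le1,\qquad\text{and}\qquad\sum_{i\in S}h_iX_i=D_SQD_S,\quad\norm Q\le\max_i|h_i| .
\end{equation}
For Hermitian $Q$, adding $UQU^*$ to a matrix changes its resolvent $G$ into
\begin{equation}\label{eq:wood}
G'=G-GUQ(1+U^*GUQ)^{-1}U^*G .
\end{equation}

Let $\mathcal V$ be a set of unit vectors containing all $\bm e_a$. Suppose that $|G_{\bm p\bm q}|\le\Phi$ for $\bm p,\bm q\in\mathcal V$, where $\tau\Phi=o(1)$. Taking $U=D_S$ in \eqref{eq:wood} shows that the resolvent of every local modification obeys
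\begin{equation}\label{eq:stab}
|G'_{\bm p\bm q}-G_{\bm p\bm q}|\lesssim\Phi^2\max_i|h_i|,\qquad\max_a\norm{G'\bm e_a}\lesssim\max_a\norm{G\bm e_a}.
\end{equation}
Finally, for $z=\cb+\ii\eta$ and $z_0=\cb+\ii\eta_0$ with $\eta\le\eta_0$, the spectral theorem and the resolvent identity give
\begin{equation}\label{eq:mono}
\Im G(z)\le\frac{\eta_0}\eta\Im G(z_0),\qquad|(G(z)-G(z_0))_{\bm u\bm v}|\le\frac{\eta_0}\eta\max_{\bm w\in\{\bm u,\bm v\}}\Im G(z_0)_{\bm w\bm w}.
\end{equation}

\subsection{Gronwall estimates}
Fix a small $\nu>0$. We prove that $G=(H_t-\cb-\ii\eta)^{-1}$ satisfies
\begin{equation}\label{eq:goal}
|(G-M)_{\bm u\bm v}|\prec N^{-4\delta/5},\qquad\Im G_{\bm u\bm u}\prec\eta^{1/3}
\end{equation}
for $N^\nu\eta_*\le\eta\le1$, uniformly in $t$ and in deterministic unit vectors. Since $\nu$ is arbitrary, the proposition then follows from \eqref{eq:mono}.

Suppose that $|G_{\bm u\bm v}|\prec1$ and $\Im G_{\bm u\bm u}\prec\eta_0^{1/3}$ hold at some height $\eta_0$. This is trivial for $\eta_0=1$, and it is implied by \eqref{eq:goal}. It suffices to deduce \eqref{eq:goal} for the admissible $\eta\in[N^{-\delta/20}\eta_0,\eta_0]$, since boundedly many such steps cover the whole range.

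Fix $\bm u,\bm v$, and put $\mathcal V=\{\bm u,\bm v,\bm e_1,\dots,\bm e_N\}$, $\Phi=N^{\delta/10}$, $\theta=\tau\Phi^2=N^{-4\delta/5}$ and $\varrho=\eta^{1/3}$. By \eqref{eq:mono} and the positivity of $\Im G$, w.v.h.p.
\begin{equation}\label{eq:apriori}
|G_{\bm p\bm q}|\le\Phi,\qquad|(\Im G)_{\bm p\bm q}|\le\Phi\varrho\qquad(\bm p,\bm q\in\mathcal V).
\end{equation}
We work on this event. Let $g_i=\sum_{\bm w\in\{\bm u,\bm v\}}(\norm{D_iG\bm w}+\norm{D_iG^*\bm w})$ and $g_{\bm i}=\max_rg_{i_r}$. By \eqref{eq:D}, the Ward identity and $\eta\ge N^{-3/4}$,
\begin{equation}\label{eq:g}
g_{\bm i}\lesssim\Phi,\qquad\sum_{\bm i\in\mathcal C_k}g_{\bm i}^2\lesssim\frac{N\Phi\varrho}\eta\le N^{3/2}\Phi,\qquad\sum_{\bm i\in\mathcal C_k}g_{\bm i}\lesssim N^{7/4}\Phi .
\end{equation}

Put $Z=(G-M)_{\bm u\bm v}$ and $Y=\Im G_{\bm u\bm u}$. We apply Lemma~\ref{lem:der} to $|Z|^{2p}$ and $Y^{2p}$. By \eqref{eq:stab}, the last term in the lemma is $O(N^2\tau^{L+1}\Phi^{2p+L+1})$, which is at most $N^{-p}$ for large $L$.

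A derivative of $Z$ of order $m$ is a signed sum of terms $(GX_{i_1}G\cdots X_{i_m}G)_{\bm u\bm v}$. By \eqref{eq:fact}, it is $O(g_{\bm i}^2\Phi^{m-1})$. Suppose that $k$ derivatives of $|Z|^{2p}$ hit $j\le k\wedge2p$ factors. Keeping $g_{\bm i}^2$ in one of them, we obtain
\[
\tau^k\bigl|\partial_{\bm i}|Z|^{2p}\bigr|\lesssim g_{\bm i}^2\sum_j\tau^k\Phi^{k+j-2}|Z|^{2p-j}\lesssim g_{\bm i}^2\sum_j\theta^j|Z|^{2p-j}\lesssim g_{\bm i}^2\bigl(|Z|^{2p}+\theta^{2p}\bigr).
\]

A derivative of $Y$ of order $m$ is a sum of differences between a product as above and the same product with every $G$ replaced by $G^*$. Telescoping the difference turns one resolvent into $\Im G$. At least one of the two outer factors is still $G$ or $G^*$. By \eqref{eq:apriori}, the derivative is therefore $O(\varrho g_{\bm i}\Phi^m)$, and
\[
\tau^k|\partial_{\bm i}Y^{2p}|\lesssim g_{\bm i}\sum_j\tau^k\Phi^{k+j-1}\varrho^jY^{2p-j}\lesssim\Phi^{-1}g_{\bm i}\bigl(Y^{2p}+\varrho^{2p}\bigr).
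\]

Summing over $\mathcal C_k$ with \eqref{eq:g} gives
\[
\Bigl|\frac{\rd}{\rd t}\E|Z|^{2p}\Bigr|\lesssim\E|Z|^{2p}+\theta^{2p},\qquad\Bigl|\frac{\rd}{\rd t}\E Y^{2p}\Bigr|\lesssim\E Y^{2p}+\varrho^{2p}.
\]
The initial values at $t=0$ are controlled by \eqref{eq:init}. Gronwall's lemma and Markov's inequality with large $p$ prove \eqref{eq:goal}. \qed

\section{Green function comparison: Proof of Proposition~\ref{prop:gft}}

Let $G$ be the resolvent of $H_t$ or of any local modification, and let $z=\cb+\eta_*w$ with $|w|\lesssim1$. Proposition~\ref{prop:res}, \eqref{eq:stab} and \eqref{eq:move} give
\[
\eta_*\norm{G(z)D_i}_2^2\prec N^{-1/4}|\Im w|^{-2},\qquad\norm{D_iG(z)D_j}\prec1+N^{-1/4}|\Im w|^{-1}.
\]
For the second bound we used $G(z)=G(z_*)+(z-z_*)G(z)G(z_*)$. Both bounds hold simultaneously for all $w$ and all local modifications.

A derivative of $\Tr G(z)$ of order $m\ge1$ is a signed sum of terms $\Tr[G^2X_{i_1}G\cdots GX_{i_m}]$. Since $\norm{D_iG^2D_j}_1\le\norm{GD_i}_2\norm{GD_j}_2$, we get
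\[
\eta_*|\partial_{\bm i}\Tr G(z)|\prec N^{-1/4}|\Im w|^{-2}\bigl(1+N^{-1/4}|\Im w|^{-1}\bigr)^{m-1}.
\]
By \eqref{eq:HS} with $n\ge m+1$, it follows that $|\partial_{\bm i}\mathcal Y_f|\prec N^{-1/4+2\sigma}$. Also $|\mathcal Y_f|\lesssim\mathsf n\prec1$. Hence all derivatives of $\varphi$ of fixed positive order are $\prec N^{-1/4+2\sigma}$. As $|\mathcal C_k|\lesssim N^2$, Lemma~\ref{lem:der} with large $L$ gives $|\frac{\rd}{\rd t}\E\varphi(H_t)|\lesssim N^{-\eps+3\sigma}$. \qed

\section{Large entries: Proof of Proposition~\ref{prop:large}}

In this section $G=(H_1-z_*)^{-1}$ and $\Xi=\Xi(\widehat H,H_1)\le2N$. Let $\Omega$ be the event that $\max|G_{ab}|\le C_M+1$ and $\max\Im G_{aa}\le N^{-1/4+\delta}$. It has very high probability, and on it
\begin{equation}\label{eq:ward}
\eta_*\norm{GD_i}_2^2\lesssim N^{-1/4+\delta},\qquad\norm G_2^2\le N^{3/2+\delta},\qquad\sum_{i,j}\norm{D_{\Nb(i)}GD_{\Nb(j)}}_2^2\lesssim N^{7/2+\delta}.
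\end{equation}
We have $\widehat H-H_1=\sum_{i\in\B}y_iX_i$, where $\B=\{i:\tau<|y_i|\le c_0\}$ under (T1) and $\B=\{i:|y_i|>\tau\}$ under (T2). Let $U$ be the block row $(D_i)_{i\in\B}$, and put $\mathbf Q=\bigoplus_{i\in\B}y_iQ_i$ and $\mathbf G=U^*GU$. By \eqref{eq:wood},
\begin{equation}\label{eq:Xi}
\Xi=\eta_*\norm{GU\mathbf Q(1+\mathbf G\mathbf Q)^{-1}U^*G}_1 .
\end{equation}
For $S\subset\J$, let $G^S$ be the resolvent at $z_*$ of $H_1-\sum_{i\in S}y_i^<X_i$.

\subsection{Weak fourth moment}
Here $\PP(i\in\B)\lesssim N^{-2+4\delta}$. Coloring the dependency graph and applying the Chernoff bound gives $|\B|\le N^{5\delta}$ w.v.h.p.

Split $\mathbf G=\mathbf G_{\rm near}+\mathbf G_{\rm far}$, where the first part contains the blocks $D_iGD_j$ with $j\in\Nb(i)$. It has at most $\mathfrak d$ nonzero blocks in each row and column. Hence $\norm{\mathbf G_{\rm near}}\le C_1$ on $\Omega$, with $C_1$ independent of $\delta$. We take $c_0\le1/(2C_1+2)$.

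Let $j\notin\Nb(i)$ and $S=\Nb(i)\cup\Nb(j)$. Then $\xi_i$, $\xi_j$ and $G^S$ are independent. By \eqref{eq:fact}, the matrix removed from $H_1$ equals $D_{\Nb(i)}Q'D_{\Nb(i)}+D_{\Nb(j)}Q''D_{\Nb(j)}$ with $\norm{Q'},\norm{Q''}\le\tau$. On $\Omega$, expand $D_{\Nb(i)}G^SD_{\Nb(j)}$ by the Neumann series in \eqref{eq:wood}. Every term contains the factor $D_{\Nb(i)}GD_{\Nb(j)}$, and the remaining factors in the terms of order $n$ contribute at most $(C\tau)^n$. So the Frobenius norms of these two matrices agree up to a factor $2$ on $\Omega$. We pass from $G$ to $G^S$, use independence, and pass back, to obtain
\[
\E\bigl[\one_\Omega\one(i,j\in\B)\norm{D_iGD_j}_2^2\bigr]\lesssim N^{-4+8\delta}\bigl(\E\norm{D_{\Nb(i)}GD_{\Nb(j)}}_2^2+N^{-1}\bigr).
\]
Summing with \eqref{eq:ward} gives $\PP(\norm{\mathbf G_{\rm far}}_2>1)\lesssim N^{-1/2+9\delta}$. If $\Omega$ holds and $\norm{\mathbf G_{\rm far}}_2\le1$, then $\norm{\mathbf G\mathbf Q}\le1/2$, and \eqref{eq:Xi} yields
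\[
\Xi\lesssim\eta_*\norm{GU}_2^2\lesssim|\B|N^{-1/4+\delta}.
\]

We also need a crude bound on all of $\Omega$. There $\norm{\mathbf G\mathbf Q}_2\lesssim|\B|$, so $\mathbf G\mathbf Q$ is the sum of a matrix of norm at most $1/2$ and a matrix of rank $O(|\B|^2)$. Consequently $\eta_*$ times the resolvent difference in \eqref{eq:Xi} is the sum of a matrix of trace norm $O(|\B|N^{-1/4+\delta})$ and a matrix of rank $O(|\B|^2)$. The operator norm of this sum is at most $2$. Hence $\Xi\lesssim N^{10\delta}$ w.v.h.p. Altogether,
\[
\E\,\Xi^p\lesssim N^{p(6\delta-1/4)}+N^{10p\delta-1/2+9\delta},
\]
which is $O(N^{-\eps/3})$ for small $\delta$.

\subsection{Regular tails}
Now each block has dimension at most two, and we regard it as a $2\times2$ matrix. Define
\[
T_i=y_iQ_i(1+y_iD_iGD_iQ_i)^{-1},\qquad\mathsf t_i=\norm{T_i}.
\]
The inverse exists because $H_1+y_iX_i-z_*$ is invertible. Call $i\in\B$ \emph{regular} if $|y_i\Tr GX_i|\le1$ and $\mathsf t_i\le N^{1/4}$. We assign weights to the subsets of $\B$ of size one or two. For regular $i\ne j$, put
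\[
q_{\{i\}}=N^{-1/4+\eps/2}\mathsf t_i,\qquad q_{\{i,j\}}=\mathsf t_i\mathsf t_j\bigl(\norm{D_iGD_j}_2^2+\norm{D_jGD_i}_2^2\bigr).
\]
If $i$ is not regular, put $q_{\{i\}}=1$ and $q_{\{i,j\}}=0$. A set $\B'\subset\B$ is \emph{good} if $\sum_{I\subset\B'}q_I\le1/4$.

\smallskip\noindent\emph{Step 1: Good sets are harmless.} We claim that, on $\Omega$,
\begin{equation}\label{eq:good}
\Xi\Bigl(H_1+\sum_{i\in\B'}y_iX_i,\,H_1\Bigr)\lesssim N^{-\eps/2+\delta}\qquad\text{for every good }\B'.
\end{equation}
Form the block matrices with $\B'$ in place of $\B$, and let $\mathbf G_{\rm o}$ be the off-diagonal part of $\mathbf G$. Write $\mathbf T=\bigoplus T_i=\Lambda V\Lambda$ with $\Lambda=\bigoplus\mathsf t_i^{1/2}$ and $\norm V\le1$. Then
\[
\mathbf Q(1+\mathbf G\mathbf Q)^{-1}=\mathbf T(1+\mathbf G_{\rm o}\mathbf T)^{-1}=\Lambda V(1+\Lambda\mathbf G_{\rm o}\Lambda V)^{-1}\Lambda .
\]
All elements of a good set are regular. Moreover $\norm{\Lambda\mathbf G_{\rm o}\Lambda}_2\le1/2$ and $\sum\mathsf t_i\le N^{1/4-\eps/2}$. So \eqref{eq:Xi} is at most $2\eta_*\sum\mathsf t_i\norm{GD_i}_2^2$, and \eqref{eq:ward} gives \eqref{eq:good}.

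\smallskip\noindent\emph{Step 2: Averaging over one entry.} Treat $G$ as a fixed matrix with bounded entries. We have $\det(1+yD_iGD_iQ_i)=(1+\mu_1y)(1+\mu_2y)$ with $\mu_1+\mu_2=\Tr GX_i$. If $|y\Tr GX_i|\le1$, one of the two factors has modulus at least $1/2$. A $2\times2$ matrix $B$ satisfies $\norm{B^{-1}}=\norm B/|\det B|$. So in this case, at $y_i=y$,
\[
\mathsf t_i\lesssim(1+|y|)^2\bigl(|1+\mu_1y|^{-1}+|1+\mu_2y|^{-1}\bigr).
\]
Since $|1+\mu y|\ge\bigl|1-|\mu y|\bigr|$, the average of $\min\{N^{1/4},|1+\mu y|^{-1}\}$ over any dyadic interval is $O(\log N)$, uniformly in $\mu\in\C$. By (T2), the conditional law of $y_i$ on $\{|y|>\tau\}$ is dominated by $\varpi(\rd y)=CN^{-\ta/2}|y|^{-1-\ta}\one(|y|>\tau)\rd y$. Summing over dyadic intervals and using \eqref{eq:eps}, we find
\begin{equation}\label{eq:avg}
\begin{split}
\int\min\{\mathsf t_i,N^{1/4}\}\one(|y\Tr GX_i|\le1)\,\varpi(\rd y)&\lesssim N^{-7/4-\eps}\log N,\\
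\int\one(|y\Tr GX_i|>1)\,\varpi(\rd y)&\lesssim N^{-7/4-\eps}|\Tr GX_i|^2 .
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 3: Products of weights.} Let $Z_m=\sum q_{I_1}\cdots q_{I_m}$, summed over pairwise disjoint $I_1,\dots,I_m\subset\B$. We claim that
\begin{equation}\label{eq:Zm}
\E[\one_\Omega Z_m]\lesssim N^{-m\eps/3}.
\end{equation}
Fix disjoint $I_1,\dots,I_m\subset\J$ with union $S$. On $\{S\subset\B\}$ we have $G=G^S$, and $G^S$ does not involve $(\xi_i)_{i\in S}$. Integrate out these variables one at a time, each time conditioning on all the others. By \eqref{eq:avg},
\[
\E\Bigl[\one_\Omega\one(S\subset\B)\prod_rq_{I_r}\Bigr]\lesssim\E\Bigl[\one\bigl(\max|G^S_{ab}|\le C_M+1\bigr)\prod_r\bar q_{I_r}(G^S)\Bigr],
\]
where
\begin{align*}
\bar q_{\{i\}}(G)&=N^{-7/4-\eps}\bigl(N^{-1/4+\eps/2}\log N+|\Tr GX_i|^2\bigr),\\
\bar q_{\{i,j\}}(G)&=N^{-7/2-2\eps}(\log N)^2\bigl(N^{-1}+\norm{D_iGD_j}_2^2+\norm{D_jGD_i}_2^2\bigr).
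\end{align*}
By (T2), there is a constant $s_1$ such that $|\xi_i|\le s_1$ has conditional probability at least $1/2$. At the cost of a factor $2^{|S|}$, we may therefore insert the indicator of $\{|\xi_i|\le s_1\text{ for }i\in S\}$ on the right-hand side. On this event, \eqref{eq:stab} shows that the entries of $G$ and $G^S$ differ by $O(N^{-1/2})$. Hence $\bar q_I(G^S)\lesssim\bar q_I(G)$. Summing over the sets gives $\E[\one_\Omega Z_m]\lesssim\E(\sum_I\bar q_I(G))^m$. By \eqref{eq:ward}, the sum is $O(N^{-\eps/2}\log N)$ on $\Omega$. This proves \eqref{eq:Zm}.

\smallskip\noindent\emph{Step 4: Deletion.} Suppose that no good set can be obtained by deleting at most $2(m-1)$ elements of $\B$. Choosing $I_1,\dots,I_m$ successively then gives $Z_m\ge4^{-m}$. By \eqref{eq:Zm}, this has probability $O(N^{-m\eps/3})$. Let $\delta\le\eps/6$. For $m=1$, \eqref{eq:good} shows that $\Xi\lesssim N^{-\eps/3}$ outside an event of probability $O(N^{-\eps/3})$. For general $m$, \eqref{eq:good} and the rank bound on $\Xi$ show that $\Xi\le1+8m$ outside an event of probability $O(N^{-m\eps/3})$. Since $\Xi\le2N$, a large $m$ gives the proposition. \qed

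\section{Resonances at the cusp: Proof of Theorem~\ref{thm:sharp}}

In this section $A=\diag(1,\dots,1,-1,\dots,-1)$. We use the consequence of interlacing that a perturbation of rank $r$ changes $\Tr f$ by at most $r$ times the total variation of $f$.

\subsection{Many inliers fill the cusp}
The second half of the next proof uses random characteristics, as in \cite{SW}.

\begin{lemma}\label{lem:fill}
There is an absolute constant $c_1\in(0,1/4)$ with the following property. Let $0<c<1/20$, $v=N^{-1/4+c}$ and $t\in[1-c_1,1]$. Let $B_0,B$ be deterministic matrices of the symmetry class with
\[
\norm{B_0-A}\le c_1,\qquad\rank(B-B_0)\le\sqrt N,\qquad t\langle B_0^{-2}\rangle\ge1-v^2,\qquad|\langle B_0^{-3}\rangle|\le v .
\]
Suppose that $B$ has at least $N^{5c}$ eigenvalues of modulus at most $v\log N$. Then, w.v.h.p., $B+\sqrt t\,\WG$ has $\mathfrak n\gtrsim N^c$ eigenvalues in $[-\eta_*,\eta_*]$.
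\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
t\bigl\langle((B-u)^2+v^2)^{-1}\bigr\rangle\ge1\qquad\text{for }u\in[-1,1].
\end{equation}
Let $f_u(x)=\min\{10,((x-u)^2+v^2)^{-1}\}$. Then $\langle f_u(B)\rangle=\langle f_u(B_0)\rangle+O(N^{-1/2})$. For $1/8\le|u|\le1$ we have $\langle f_u(A)\rangle\ge1+1/32$, and $f_u$ is uniformly Lipschitz. So \eqref{eq:super} holds there if $c_1$ is small. For $|u|\le1/8$, Taylor expansion in $u$ and the hypotheses on $B_0$ give $t\langle f_u(B)\rangle\ge1+c'u^2-Cv^2$ with $c'>0$. This settles all $u$ except $u=O(v)$. For those, the small eigenvalues of $B$ add at least a constant times $N^{5c}/(Nv^2\log^2N)=N^cv^2/\log^2N$, which exceeds $Cv^2$.

Let $m_0(z)=\langle(B-z)^{-1}\rangle$. The free convolution with the semicircle law has a subordination function $\omega$, an analytic self-map of the upper half-plane with $\omega-tm_0(\omega)=z$; see \cite{Biane}. At $z=\ii\eta$ with $\eta\le\eta_*$, the imaginary part of this equation reads $t\langle|B-\omega|^{-2}\rangle=1-\eta/\Im\omega<1$. Hence $|\Re\omega|\le t|m_0(\omega)|\le1$, and \eqref{eq:super} forces $\Im\omega\ge v$. Furthermore
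\[
|1-tm_0'(\omega)|\ge t\langle|B-\omega|^{-2}\rangle-t\Re m_0'(\omega)=2t(\Im\omega)^2\langle|B-\omega|^{-4}\rangle\gtrsim v^2 .
\]
Thus $\omega$ moves by $O(\eta_*/v^2)=o(v)$ for $\eta\in[\eta_*/10,\eta_*]$. So $\Im m_0(\omega)=(1+o(1))\varrho$ in this range, for a single number $\varrho\gtrsim v$.

Fix such an $\eta$. Let $G_s$ be the resolvent of $B$ plus a matrix Brownian motion whose law at time one is that of $\WG$, and put $m_s=\langle G_s\rangle$. Solve $\dot z_s=-m_s(z_s)$ with $z_0=\omega(\ii\eta)$, until time $t$ or until $\eta_s=\Im z_s$ reaches $\eta/2$. By It\^o's formula, $m_s(z_s)$ has drift at most $N^{-1}\langle|G_s|^3\rangle$ and quadratic variation at rate $O(N^{-2}\langle|G_s|^4\rangle)$. The Ward identity gives $\langle|G_s|^j\rangle\rd s\le-\eta_s^{1-j}\rd\eta_s$. So until $\eta_s$ reaches a level $h$, the total drift is at most $(Nh)^{-1}$ and the quadratic variation is $O((Nh)^{-2})$. The exponential martingale inequality at dyadic levels $h$ gives
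\[
|m_s(z_s)-m_0(\omega)|\prec(N\eta_s)^{-1}\lesssim N^{-c}\varrho
\]
simultaneously for all $s$. Integrating, $|z_s-\omega+sm_0(\omega)|\prec(N\varrho)^{-1}\lesssim N^{-c}\eta$. Therefore the path reaches time $t$, and $z_t=\ii\eta+o(\eta)$. By Harnack's inequality, $\Im m_t(\ii\eta)=(1+o(1))\varrho$ w.v.h.p.

Finally, separating the eigenvalues inside and outside $[-\eta_*,\eta_*]$ gives
\[
\Im m_t(\ii\eta_*/10)\le\frac{10\,\mathfrak n}{N\eta_*}+\frac15\Im m_t(\ii\eta_*).
\]
Hence $\mathfrak n\gtrsim N\eta_*v=N^c$.
\end{proof}

\subsection{Power laws: Proof of (i)}
Write $H=B+\sqrt t\,\WG$ with $B=A+\sum_iw_iE_i$ and $w_i=\varsigma_i\sqrt{(1-t)/N}\,\mathsf z_i$. Take $c=(7/4-\ta/2)/5$, and $\tau=N^{-\delta}$ with $\delta$ small in terms of $\ta-3$. We check the hypotheses of Lemma~\ref{lem:fill} with probability tending to one.

Represent $w_i=w_i^<+y_i$ with $y_i=\chi_i(w_i^>-w_i^<)$. Here $w_i^<$ and $w_i^>$ have the laws of $w_i$ conditioned on $|\mathsf z_i|\le\tau\sqrt N$ and on its complement. The $\chi_i$ are Bernoulli with mean $p=\PP(|\mathsf z|>\tau\sqrt N)$, and all these variables are independent. Put $B_0=A+\sum_iw_i^<E_i$. Since $\ta>3$, we have $\E\rank(B-B_0)\le2N^2p=o(\sqrt N)$.

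A symmetric matrix with independent symmetric entries bounded by $b$ and row variances at most $\mathsf s^2$ has norm at most $3\mathsf s+x$ outside an event of probability $N\ee^{-c'x^2/b^2}$ \cite[Corollary~3.12]{BvH}. In the complex case we apply this to the symmetric dilations of the real and imaginary upper triangular parts. It gives $\norm{B_0-A}\le C\sqrt{1-t}\le c_1$ w.v.h.p., for $t$ close to $1$.

Let $f$ be smooth and compactly supported. Third derivatives of $\langle f(\cdot)\rangle$ in the direction $E_i$ are $O(1/N)$, and $\E|\mathsf z|^3<\infty$. So replacing the $w_i$ by Gaussians one at a time changes $\E\langle f(B)\rangle$ by $O(N^{-1/2})$. The Efron--Stein inequality for the rows of the upper triangle, together with interlacing, gives $\operatorname{Var}\langle f(B)\rangle\lesssim1/N$. For Gaussian entries the expectation is $\int f\rd\rho'+O(1/N)$ by the standard global law (see e.g.\ \cite{PS}). Here $\rho'$ is the free convolution of $\frac12(\delta_1+\delta_{-1})$ with the semicircle law of variance $1-t$. With $m_A(\omega)=\omega/(1-\omega^2)$, its Stieltjes transform satisfies $m_{\rho'}(\omega-(1-t)m_A(\omega))=m_A(\omega)$. Thus $m_{\rho'}(z)=z/t+O(z^3)$. Taking $f=x^{-2}$ and $f=x^{-3}$ on $1/2\le|x|\le2$, we conclude that $t\langle B_0^{-2}\rangle-1$ and $\langle B_0^{-3}\rangle$ are $O(N^{-1/2})=o(v^2)$ in probability.

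It remains to find the small eigenvalues. Condition on $B_0$. Let $i$ correspond to a pair $a<b\le N/2$. The matrix $A+yE_i$ has the eigenvalue $1-y$. By Weyl's inequality, $B_0+y_i^*E_i$ has a unit null vector $\bm\psi_i$ for some $y_i^*\in[1/2,3/2]$. Let $\mathcal R$ be the set of those $i$ with $|y_i-y_i^*|\le v$. These events are independent, with probabilities comparable to $N^{-\ta/2}v$. Hence $|\mathcal R|\sim n:=N^{2-\ta/2}v=N^{6c}$ with probability tending to one.

Since $\bm\psi_i=-y_i^*B_0^{-1}E_i\bm\psi_i$,
\[
\E\sum_{i\ne j\in\mathcal R}|\langle\bm\psi_i,\bm\psi_j\rangle|^2\lesssim\frac{n^2}{N^4}\sum_{i,j}\norm{E_iB_0^{-2}E_j}_2^2\lesssim\frac{n^2}N\to0 .
\]
So the matrix with columns $(\bm\psi_i)_{i\in\mathcal R}$ has norm at most $2$ with probability tending to one. Next, $B\bm\psi_i=(y_i-y_i^*)E_i\bm\psi_i+\sum_{j\ne i}y_jE_j\bm\psi_i$. Each $y_j$ has conditional mean $-pw_j^<$ and variance $O(N^{-\ta/2}\tau^{2-\ta})$. The last sum is thus independent of $y_i$ and has mean square norm $O(p^2+N^{1-\ta/2}\tau^{2-\ta})=O(v^2)$. Therefore $\E\sum_{i\in\mathcal R}\norm{B\bm\psi_i}^2\lesssim nv^2$.

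Let $P$ be the spectral projection of $B$ onto $[-v\log N,v\log N]$. By Markov's inequality, $\sum_{i\in\mathcal R}\norm{(1-P)\bm\psi_i}^2=o(n)$ in probability. Hence $4\rank P\ge\sum_{i\in\mathcal R}\norm{P\bm\psi_i}^2\gtrsim N^{6c}$, and Lemma~\ref{lem:fill} applies. \qed

\subsection{Tuned jumps: Proofs of (ii) and (iii)}
Let $\vartheta\le1/2$ be a small absolute constant, and let $r$ be uniform on $[1-\vartheta N^{-1/4},1+\vartheta N^{-1/4}]$. Let the $y_i$ be independent. With probability $\varsigma_i^2\lambda/N^2$, let $y_i$ be a copy of $r$ with a random sign, and otherwise let $y_i=0$. Put
\[
Y=\sum_iy_iE_i,\qquad t=1-\lambda\E r^2/N,\qquad H=A+Y+\sqrt t\,\WG .
\]
This is a two-band model. The expected number of jumps, meaning nonzero $y_i$, is $(1+o(1))\lambda/2$. An isolated jump at $(a,b)$ with $a\ne b$ replaces the eigenvalues $a_1=A_{aa}$ and $a_2=A_{bb}$ by two numbers $b_1,b_2$. If $a_1=a_2$, these are $b_1=a_1(1-r)$ and $b_2=a_1(1+r)$, and we call the jump \emph{resonant}. Otherwise they are $\pm\sqrt{1+r^2}$.

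For (ii), take $\lambda=N^{6c}$ with $c$ small. Then $\PP(|\xi_i|>s)\lesssim s^{-4+12c}$. With probability tending to one, there are $O(\lambda)$ jumps, they are off-diagonal with disjoint index pairs, and at least $\lambda/8$ of them are resonant. Lemma~\ref{lem:fill} applies with $B_0=A$ and $B=A+Y$.

For (iii), let $\lambda$ be a small constant. Away from zero, $\sqrt Ny_i$ has a density $O(\lambda N^{-9/4})$ supported in $|s|\le2\sqrt N$. After convolution with the Gaussian, the tail of $\xi_i$ is $O(\lambda s^{-4})$ and its density is $O(\lambda|s|^{-9/2})$ for $|s|\ge s_0(\lambda)$.

We compute the effect of one off-diagonal jump. The expected eigenvalue density of $B+\sqrt t\,\WG$, with total mass $N$, is \cite{BH,Joh}
\[
K_B(x)=\frac{N}{t(2\pi\ii)^2}\int\rd w\oint\rd z\;\frac{\ee^{N[(w-x)^2-(z-x)^2]/(2t)}}{w-z}\,\frac{\det(w-B)}{\det(z-B)} .
\]
The $z$-contour encircles the spectrum of $B$, and $w$ runs upward along a vertical line disjoint from it. Put
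\[
e(w)=\ee^{N(w^2-2wx)/(2t)}(1-w^2)^{N/2},\qquad h(w)=\frac{(w-b_1)(w-b_2)}{(w-a_1)(w-a_2)} .
\]
Then
\[
K_{A+Y}(x)-K_A(x)=\frac N{t(2\pi\ii)^2}\int\rd w\oint\rd z\;\frac{e(w)}{e(z)}\,\frac{h(w)-h(z)}{(w-z)h(z)} .
\]
The integrand is entire in $w$, so we may take $w\in\ii\R$. For $z$ we take the boundary of $\{|\Im z|<|\Re z|,\ |z|<3\}\cup\{|z|<N^{-1/4}\}$. The difference quotient of $h$ is bounded on these contours.

Let $x=N^{-3/4}u$ with $u$ bounded. We have $|e(\ii s)|\le\exp(-\frac N2(s^2-\log(1+s^2)))$. On the diagonal segments $|e(z)|^{-1}\le(1+|z|^4)^{-N/4}\ee^{CN^{1/4}|z|}$, and on the outer arcs it is exponentially small. Also $e(N^{-1/4}\zeta)\to\ee^{-\zeta^4/4-u\zeta}$ locally uniformly. We rescale both variables by $N^{-1/4}$ and apply dominated convergence. For a nonresonant jump, $N^{-3/4}(K_{A+Y}-K_A)(x)\to0$. For a resonant jump, uniformly in $u$ and in $b=N^{1/4}b_1\in[-\vartheta,\vartheta]$,
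\[
N^{-3/4}(K_{A+Y}-K_A)(x)=\Bigl(\frac1{2\pi}\int_\R\ee^{-s^4/4-\ii us}\rd s\Bigr)\Bigl(\frac1{2\pi\ii}\int\frac{\ee^{\zeta^4/4+u\zeta}}{\zeta-b}\rd\zeta\Bigr)+o(1).
\]
The last contour consists of four diagonal rays and two quarter circles of radius one. At $u=b=0$ the rays cancel and the quarter circles contribute $1/2$, so the product is positive. By continuity it is bounded below for $|u|,|b|\le\vartheta$ if $\vartheta$ is small.

Fix a nonzero $F\ge0$ in $C^1$ with support in $[-\vartheta,\vartheta]$. The probability of having exactly one jump, which is resonant, tends to $\frac\lambda4\ee^{-\lambda/2}$. By interlacing, a single diagonal jump contributes $O(1/N)$, and the events with at least two jumps contribute $O(\lambda^2)$. Hence, for small $\lambda$,
\[
\liminf_{N\to\infty}\bigl[\E\mathcal X_F(H)-\E\mathcal X_F(A+\sqrt t\,\WG)\bigr]\ge c'\lambda-C\lambda^2>0 .
\]
Replacing $t$ by $1$ moves the eigenvalues by $O(1/N)$ w.v.h.p., which changes $\mathcal X_F$ by $\prec N^{-1/4}$. By Theorem~\ref{thm:input}, the second expectation therefore converges to $\int Fp_{1,0}$. So the first one does not. \qed

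\appendix
\section{Technical lemmas}\label{app}

Expansions of the following type are known for locally dependent variables; compare \cite{RR,EKS}. We include a proof of the form we need.

\begin{lemma}[Cumulant expansion]\label{lem:cum}
Let $x=(x_i)_{i\in\J}$ have a dependency graph as in Assumption~\ref{ass:corr}(ii), with $|x_i|\le\tau$. For smooth $\psi$ and fixed $L$,
\[
\E x_i\psi(x)=\sum_{k=0}^{L-1}\frac1{k!}\sum_{\bm j\in\J^k}\kappa(x_i,x_{j_1},\dots,x_{j_k})\,\E\partial_{\bm j}\psi(x)+O\Bigl(\tau^{L+1}\E\sup_{x',\ \bm j\in\J^L}|\partial_{\bm j}\psi(x')|\Bigr).
\]
Here $x'$ is obtained from $x$ by moving at most $L\mathfrak d$ coordinates toward zero.
\end{lemma}

\begin{proof}
For a tuple $\bm s$, write $x_{\bm s}$ for the product of the corresponding variables. We show by induction on $n\ge1$ that
\[
\E x_{\bm s}\psi=\sum_{|\bm j|<n}c(\bm s,\bm j)\,\E\partial_{\bm j}\psi+O\bigl(\tau^{|\bm s|+n}\E\sup|\partial^n\psi(x')|\bigr),
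\]
with coefficients independent of $\psi$, and with at most $(|\bm s|+n-1)\mathfrak d$ coordinates moved. Let $x^0$ be $x$ with the coordinates in $\Nb(\bm s)$ set to zero. By independence, $\E(x_{\bm s}-\E x_{\bm s})\psi(x^0)=0$. Taylor expansion of $\psi(x^0)$ around $x$ gives, up to an admissible error,
\[
\E x_{\bm s}\psi=\E x_{\bm s}\,\E\psi-\sum_{m=1}^{n-1}\frac{(-1)^m}{m!}\sum_{\bm j\in\Nb(\bm s)^m}\bigl(\E x_{\bm s}x_{\bm j}\partial_{\bm j}\psi-\E x_{\bm s}\,\E x_{\bm j}\partial_{\bm j}\psi\bigr).
\]
This is the claim for $n=1$. For $n>1$, apply the induction hypothesis with $n-m$ to the terms in the sum.

Now take $\bm s=(i)$ and $n=L$. For polynomials of degree less than $L$ the error vanishes, and the stated expansion is exact by the moment--cumulant relations. On these polynomials the functionals $\psi\mapsto\E\partial_{\bm j}\psi$, indexed by unordered tuples, are linearly independent, since they are triangular with respect to the degree. This identifies the symmetrized coefficients.
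\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:der}]
Let $\kappa_k$ be the $k$-th cumulant tensor of $y^<$, and write a dot for the contraction of tensors. The parameter $t$ enters \eqref{eq:flow} in three places. By Lemma~\ref{lem:cum}, the term $ty^<$ contributes
\[
\sum_i\E y_i^<\partial_i\varphi=\sum_{k=1}^L\frac{t^{k-1}}{(k-1)!}\,\kappa_k\cdot\E\partial^k\varphi
\]
to the derivative, up to the stated remainder. The Gaussian vector contributes $\frac1{2N}(3t^2\Sigma'-2t\Sigma)\cdot\E\partial^2\varphi$. With $J_m=RN^{-1/2}\sum_i(\bm h_m)_iX_i$, the Poisson variables contribute
\[
-3t^2\sum_m\frac{c_m}{R^3}\,\E\bigl[\varphi(H_t+J_m)-\varphi(H_t)-\partial_{J_m}\varphi(H_t)\bigr].
\]
Expand this to order $L$. The remainder is again of the stated form, and the second order term cancels the Gaussian term containing $\Sigma'$. The sum of the three contributions is $\sum_{k\le L}\Theta_k\cdot\E\partial^k\varphi$, where
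\[
\Theta_1=\kappa_1,\qquad\Theta_2=t(\kappa_2-N^{-1}\Sigma),\qquad\Theta_3=\frac{t^2}2(\kappa_3-N^{-3/2}K),
\]
and $|\Theta_k|\lesssim|\kappa_k|+N^{-k/2}$ entrywise for $k\ge4$. Each $\Theta_k$ is supported on $\mathcal C_k$.

The tail bound $\PP(|y_i|>s)\lesssim N^{-\ta/2}s^{-\ta}$, with $3<\ta<4$, gives
\[
\E|y_i|^k\one(|y_i|>\tau)\lesssim N^{-\ta/2}\tau^{k-\ta}\quad(k\le3),\qquad\E|y_i^<|^k\lesssim N^{-\ta/2}\tau^{k-\ta}\quad(k\ge4).
\]
The first bound also holds for the maximum of $k$ of the $|y_i|$. So it controls the change of all joint moments, and hence of all cumulants, of order $k\le3$ under truncation. The second bound controls $\kappa_k$ for $k\ge4$ by H\"older's inequality. Finally, $N^{-k/2}\le N^{-\ta/2}\tau^{k-\ta}$ for $k\ge4$. By \eqref{eq:eps}, all entries of $\Theta_k$ are $O(N^{-7/4-\eps}\tau^k)$.
\end{proof}

\end{document}
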